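# MARGINAL UTILITY-BASED PRICES: EXACT CONDITIONS FOR THE FIRST-ORDER EXPANSION AND ITS QUALITATIVE PROPERTIES

Claude

*Autonomous unpublished manuscript*

Kramkov and Sîrbu expanded marginal utility-based prices to first order around a portfolio without contingent claims. They assumed bounded relative risk aversion, sigma-bounded stock prices and claims dominated by a square integrable wealth process. For an arbitrary arbitrage-free semimartingale model and arbitrary superhedgeable claims, we show that:

1. their formulas are valid if and only if an explicit solvency condition holds; for continuous stock prices this is a tail condition on the width of the interval of arbitrage-free prices;

2. the equivalence between the qualitative properties of the expansion and the existence of a risk-tolerance wealth process survives. It extends to portfolios that already contain nonreplicable claims, and to utility functions with unbounded relative risk aversion.

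When the solvency condition fails, the expansion may still exist. It can then contain an extra term that depends on the utility function outside the range of the optimal wealth.

**1. Introduction.** What a nonreplicable claim is worth to an investor depends on what the investor already holds. For an agent with liquid wealth $x$ and quantities $q$ of $m$ nontraded claims, the marginal utility-based price $p(x,q)$ is a price at which the agent wishes neither to buy nor to sell. It is rarely known in closed form, so one looks for an approximation

$$p(x+\Delta x,q)=p+p'\Delta x+Dq+o(|\Delta x|+|q|).\tag{1}$$

Building on the work of Henderson [5], Kramkov and Sîrbu [12] expressed $p'$ and $D$ through a quadratic hedging problem. They also studied four qualitative properties:

1. $p'=0$;
2. $D$ is symmetric;
3. $D$ is negative semidefinite;
4. $D$ has full rank if no nonzero combination of the claims is replicable.

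They proved that each property holds for all claims exactly when the risk tolerance of the optimal terminal wealth is replicable. The replicating process is called the *risk-tolerance wealth process*.

These results concern an agent who initially holds no claims, and they rest on three assumptions:

- (A) the relative risk aversion is bounded away from zero and infinity;
- (B) the traded assets, in units of the optimal wealth, are sigma-bounded;
- (C) the claims, in the same units, are dominated by a square integrable wealth process.

The method has since been applied to hedging strategies [13], power utilities [9], model perturbations [16] and higher-order expansions for logarithmic utility [1]. Without (B), the value function need not be twice differentiable [11, 17]. Larsen, Soner and Žitković [14] point out that (C) can exclude bounded claims, and show that an agent with an unspanned endowment may have a whole interval of prices. To our knowledge, neither a necessary and sufficient condition for the formulas of [12] nor a version of its qualitative theorem beyond (A)–(C) has been available. We provide both.

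The optimal quadratic hedge ignores the requirement that the agent stay solvent. Theorem 1 bounds the cost of this requirement from above and from below by one explicit functional. Theorem 2 deduces a necessary and sufficient condition that replaces (B) and (C). For continuous stock prices and a finite quadratic hedging error, the condition reads

$$n^2\,\mathbb R(B>n)\to0,\qquad n\to\infty.$$

Here $B$ is the largest width over time of the interval of arbitrage-free prices, in units of the optimal wealth, and $\mathbb R$ is the pricing measure for this numéraire.

Theorem 3 treats the qualitative properties. It needs neither (B) nor (C), weakens (A), and applies at every interior portfolio. The quantitative theorems are less general: they require the optimal wealth and its risk tolerance to be comparable with a replicable claim. This is automatic under (A) for an agent who initially holds no claims. We do not obtain a formula for $D$ at the remaining portfolios.

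Section 2 describes the model. Section 3 expands the value function, and Section 4 the prices. Section 5, which is independent of Sections 3 and 4, proves the qualitative theorem. Section 6 gives two examples.

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm. The letter $C$ stands for positive constants that may change from line to line, and $\inf\varnothing=\infty$.

**2. The model and auxiliary results.** The bond is constant and the stock price $S$ is a $d$-dimensional semimartingale on $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$. The usual conditions hold, $\mathcal F_0$ is trivial and $\mathcal F=\mathcal F_T$. A *wealth process* has the form $X_0+\int H\,dS$. We assume that the set $\mathcal Q$ of equivalent measures under which all nonnegative wealth processes are local martingales is nonempty.

A nonnegative wealth process is *maximal* if no other one with the same initial value dominates it at time $T$. A wealth process is *acceptable* if it is a nonnegative wealth process minus a maximal one. A *claim* is a random variable whose absolute value is dominated by the terminal value of a nonnegative wealth process, which can be taken maximal. A claim is *replicable* if it equals $Z_T$ with both $Z$ and $-Z$ acceptable.

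We use the following facts from [2] and [6, Lemmas 4 and 5]. Acceptable processes form a convex cone, and an acceptable process with a nonnegative terminal value is nonnegative. If $\bar X$ is maximal, the set $\mathcal Q'$ of those $\mathbb Q\in\mathcal Q$ that make it a martingale is convex and nonempty. If $|\zeta|\le C\bar X_T$, there is an acceptable $Z$ with $Z_0=\sup_{\mathbb Q\in\mathcal Q'}\mathbb E_{\mathbb Q}[\zeta]$ and $Z_T\ge\zeta$.

The utility function $U$ is twice continuously differentiable on $(0,\infty)$, with $U''<0$, $U'(0)=\infty$ and $U'(\infty)=0$. Let $V$ be its convex conjugate. The following condition is in force throughout.

ASSUMPTION 1. There is $c_0\ge1$ such that $V''(y')\le c_0V''(y)$ whenever $1/2\le y'/y\le2$.

This follows from (A); see [12, Lemma 9 and the remark after it]. It also holds whenever $-U'/U''$ is Lipschitz, for instance for $U'(x)=e^{-x}/x$, which violates (A). Since $-V'(y)\ge\int_y^{2y}V''\ge yV''(y)/c_0$, the relative risk aversion is at least $1/c_0$. Hence the asymptotic elasticity is less than one [10, Lemma 6.5].

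The agent holds a claim $e$ and liquid wealth $x$, strictly larger than the superhedging price of $-e$. Let $f=(f_i)_{1\le i\le m}$ be the claims to be priced. For $h=(\Delta x,q)\in\mathbf R^{m+1}$, set

$$u(h)\triangleq\sup\mathbb E[U(X_T+e+\langle q,f\rangle)].\tag{2}$$

The supremum is over acceptable $X$ with $X_0=x+\Delta x$ for which the argument of $U$ is nonnegative. Such an argument is called *attainable from $h$*. The setting of [12] is $e=0$, while $e=\langle q_0,f\rangle$ gives expansions around the portfolio $(x,q_0)$.

We assume $u(0)<\infty$ and apply [6, Theorem 2 and Corollary 1] to the family $(e,f)$. The function $u$ is finite and concave near $0$, where (2) has a unique solution $X^h$ with total terminal wealth $\eta_h>0$. By optimality, $-X^h$ is also acceptable [19, Theorem 8]. The product of $U'(\eta_h)$ with any claim is integrable. For $z_h=(y_h,r_h)\in\partial u(h)$ we have $y_h>0$ and

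$$\mathbb E[U'(\eta_h)(\eta'-\eta_h)]\le\langle z_h,h'-h\rangle\quad\text{if $\eta'$ is attainable from $h'$.}\tag{3}$$

The marginal utility-based prices at $h$ are the vectors $p_h=r_h/y_h$. Asymptotic statements about $z_h$ and $p_h$, including (1), are understood uniformly over $\partial u(h)$. We say that $p'$ *exists* if (1) holds for $q=0$, and that $D$ *exists* if (1) holds for $\Delta x=0$.

Fix $z=(y,r)\in\partial u(0)$ and put

$$p\triangleq r/y,\qquad \eta\triangleq\eta_0,\qquad \chi\triangleq-U'(\eta)/U''(\eta).$$

As $\chi\le c_0\eta$, the risk tolerance $\chi$ is a claim. For $\eta'>0$, the quantities $\theta=(\eta'-\eta)/\chi$ and $\gamma=1-U'(\eta')/U'(\eta)$ satisfy

$$\theta=\int_0^\gamma\frac{V''((1-s)U'(\eta))}{V''(U'(\eta))}\,ds.\tag{4}$$

The integrand lies in $[1/c_0,c_0]$ for $|s|\le1/2$. Consequently,

$$|\eta'-\eta|\le\chi/(2c_0)\quad\Longrightarrow\quad 1/c_0\le U''(\eta')/U''(\eta)\le c_0.\tag{5}$$

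Call a pair $(Z,q)$ *feasible* if $Z$ is acceptable and $Z_T+\langle q,f\rangle\ge-n\eta$ for some $n$. By (3), its *defect*

$$\delta(Z,q)\triangleq yZ_0+\langle r,q\rangle-\mathbb E[U'(\eta)(Z_T+\langle q,f\rangle)]$$

is nonnegative. The pairs $(X^h-X^0,q)$ are feasible.

We first construct a price process for the claims. Marginal price processes for utilities on the real line appear in [18]. The limiting procedure below is that of [4].

LEMMA 1. *There are semimartingales $Y>0$ and $P$ with*

$$Y_0=y,\qquad Y_T=U'(\eta),\qquad P_0=p,\qquad P_T=f,$$

*such that $|P|$ is dominated by a maximal process and $Y(Z+\langle q,P\rangle)$ is a supermartingale for every feasible pair $(Z,q)$.*

PROOF. Take a maximal $\bar X$ with $\bar X_T\ge\eta+|f|$. Consider the convex set of $(\zeta,b,v)\in\mathbf L^1\times\mathbf R\times\mathbf R^m$ such that, for some $\mathbb Q\in\mathcal Q'$,

$$\zeta\le y\,d\mathbb Q/d\mathbb P,\qquad b\ge y\mathbb E_{\mathbb Q}[\eta],\qquad v=y\mathbb E_{\mathbb Q}[f].$$

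Its closure contains $(U'(\eta),\mathbb E[U'(\eta)\eta],r)$. Otherwise, separation gives a bounded $g\ge0$, a number $\lambda\ge0$ and a vector $q$ with

$$\mathbb E[U'(\eta)(g-\lambda\eta)]-\langle q,r\rangle>y\sup_{\mathbb Q\in\mathcal Q'}\mathbb E_{\mathbb Q}[g-\lambda\eta-\langle q,f\rangle].$$

A superhedge $Z$ of $g-\lambda\eta-\langle q,f\rangle$ then yields a feasible pair with a negative defect, which is impossible.

Thus there are $\mathbb Q^k\in\mathcal Q'$, with density processes $Y^k/y$, such that $(U'(\eta)-Y^k_T)^+\to0$ in $\mathbf L^1$, $\limsup\mathbb E[Y^k_T\eta]\le\mathbb E[U'(\eta)\eta]$ and $\mathbb E[Y^k_Tf]\to r$. The first two properties imply $Y^k_T\eta\to U'(\eta)\eta$ in $\mathbf L^1$.

Put $P^k_t=\mathbb E_{\mathbb Q^k}[f|\mathcal F_t]$, so that $|P^k|\le\bar X$. After passing to convex combinations of the measures, $Y^k_t$, $Y^k_tP^k_t$ and $\mathbb E[Y^k_T\eta|\mathcal F_t]$ converge almost surely for all $t$ in a countable dense set containing $0$ and $T$.

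If $(Z,q)$ is feasible, then $Z+(n+|q|)\bar X\ge0$, so $Y^kZ$ is a supermartingale. Therefore

$$Y^k_t(Z_t+\langle q,P^k_t\rangle)+n\mathbb E[Y^k_T\eta|\mathcal F_t]$$

is a nonnegative supermartingale. Its second term converges to a martingale. By Fatou's lemma, the limit of its first term is a supermartingale on the countable set.

Apply this to the pairs $(1,0)$ and $(\bar X,q)$ with $|q|\le1$. We can then define $Y$ and $YP$ on $[0,T)$ as right-hand limits of the limiting processes, keeping their values at $T$. All assertions follow, except those at time $0$. There we obtain $Y_0(Z_0+\langle q,P_0\rangle)\le yZ_0+\langle q,r\rangle$. Since $(Z_0,q)$ ranges over a neighborhood of the origin, $Y_0=y$ and $P_0=p$. $\square$

We fix any pair $(Y,P)$ with these properties.

LEMMA 2. *Let $(Z^n,q)$ and $(\widetilde Z^n,0)$ be feasible pairs whose defects tend to zero. Suppose that*

$$\mathbb E\big[U'(\eta)\,|Z^n_T-\widetilde Z^n_T+\langle q,f\rangle-\zeta|\big]\to0.$$

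*Then there is a wealth process $Z$ with $Z_0=\lim(Z^n_0-\widetilde Z^n_0)$ and $Y_t(Z_t+\langle q,P_t\rangle)=\mathbb E[Y_T\zeta|\mathcal F_t]$.*

PROOF. Each of $Y(Z^n+\langle q,P\rangle)$ and $Y\widetilde Z^n$ is the martingale closed by its terminal value plus a nonnegative supermartingale that starts at the defect. By Burkholder's weak-type inequality, nonnegative supermartingales with vanishing initial values, and martingales tending to zero in $\mathbf L^1$, tend to zero in the semimartingale topology. Hence $Y(Z^n-\widetilde Z^n+\langle q,P\rangle)$ converges in this topology to the martingale closed by $Y_T\zeta$. Multiplication by the semimartingale $1/Y$ is continuous, and the wealth processes form a closed set [15]. $\square$

LEMMA 3. *Let $w$ be concave near the origin with $w(h)=O(|h|^2)$. Then $\partial w(h)=O(|h|)$, and:*

1. *$\partial w(h)=Gh+o(|h|)$ if and only if $G$ is symmetric and $w(\varepsilon h)=\frac12\varepsilon^2\langle h,Gh\rangle+o(\varepsilon^2)$ for every $h$. The last relation is then locally uniform in $h$.*
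2. *Split $h=(h_1,h_2)$. If the $h_1$-components of $\partial w(h)$ equal $G_1h_1+G_2h_2+o(|h|)$, then the $h_2$-components of $\partial w(h_1,0)$ equal $G_2^{\mathsf T}h_1+o(|h_1|)$.*

PROOF. The bound on $\partial w$ is standard. In item 1, pointwise convergence of concave functions is locally uniform, so sufficiency is [12, Lemma 8]. Conversely, integration along rays gives the expansion with the symmetric part of $G$, which then equals $G$ by sufficiency.

In item 2, integration in $h_1$ gives

$$w(h_1,h_2)-w(h_1,0)=w(0,h_2)+\langle G_2^{\mathsf T}h_1,h_2\rangle+o(|h|^2).$$

The left-hand side is at most $\langle s,h_2\rangle$, where $s$ is the component in question. Choosing $h_2$ of length $t|h_1|$ in the direction of $G_2^{\mathsf T}h_1-s$, we get $|G_2^{\mathsf T}h_1-s|\le Ct|h_1|+o(|h_1|)$ for every $t>0$. $\square$

**3. The remainder in the second-order expansion of $u$.** In this section and the next we impose the following condition.

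ASSUMPTION 2. There is a maximal process $X>0$ such that $\eta/X_T$ and $\chi/X_T$ are bounded away from zero and infinity.

Under (A) this holds if $e=0$, with $X=X^0$. Under (A) it also holds whenever $\chi$ is replicable.

The pairs $(\pm X,0)$ are feasible, so $XY$ is a martingale. Define

$$\frac{d\mathbb R}{d\mathbb P}\triangleq\frac{X_TY_T}{X_0y},\qquad S^X\triangleq\Big(\frac1X,\frac SX\Big),\qquad \alpha\triangleq\frac{X_T}{\chi}.$$

A process $Z$ is a wealth process exactly when $Z/X$ is a constant plus an integral with respect to $S^X$. Let $\mathcal M^2$ be the closed space of such integrals that are square integrable $\mathbb R$-martingales.

A *hedge* for $h=(\Delta x,q)$ is a wealth process $Z$ such that $Z_0=\Delta x$ and $Y(Z+\langle q,P\rangle)$ is a martingale. The *quadratic hedging error* is

$$a(h)\triangleq\inf\big\{\mathbb E[-U''(\eta)(Z_T+\langle q,f\rangle)^2]:Z\text{ is a hedge for }h\big\}.\tag{6}$$

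Two hedges with finite error differ by $XM$ with $M\in\mathcal M^2$. So if $a(h)<\infty$, there is a unique optimal hedge $Z(h)$, and it is linear in $h$. The process $N=(Z(h)+\langle q,P\rangle)/X$ is then a square integrable $\mathbb R$-martingale, and

$$\mathbb E_{\mathbb R}[\alpha N_TM_T]=0,\qquad M\in\mathcal M^2.\tag{7}$$

REMARK 1. Suppose $|f|\le\bar X_T$ for a nonnegative wealth process $\bar X$ such that $\bar XY$ is a martingale. This is the condition of [7], and (C) implies it. The supermartingales $Y(\bar X\pm P_i)$ then add up to a martingale, so $P_t=\mathbb E[Y_Tf|\mathcal F_t]/Y_t$. Thus, under the assumptions of [12], problem (6) is problem (43) of that paper.

We now measure how far the optimal hedge is from being solvent. Take a maximal $\bar X$ with $|f|\le\bar X_T$. The subhedging price of $\langle q,f\rangle$ is

$$L^q_t\triangleq|q|\bar X_t-\operatorname*{ess\,sup}_{\mathbb Q\in\mathcal Q}\mathbb E_{\mathbb Q}\big[\,|q|\bar X_T-\langle q,f\rangle\,\big|\,\mathcal F_t\big].$$

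By the optional decomposition theorem [3], $L^q$ is a wealth process plus an increasing process $\widetilde I$ starting at zero. Put $I=\int d\widetilde I/X$. Integration by parts shows that $L^q-XI$ is a wealth process. Hence the guaranteed value of the hedged position has the form

$$W\triangleq\frac{Z(h)+L^q}{X}=W_0+\int H\,dS^X+I.\tag{8}$$

Choose a predictable increasing process $A$, with $A_T\le1$, with respect to which the $\mathbb R$-characteristics of $(S^X,W)$ are absolutely continuous. Let $b$ and $c$ be the densities of the first two characteristics of $S^X$, for the truncation $v1_{\{|v|\le1\}}$. Let $F_t(dv,dw)\,dA_t$ be the compensator of the jumps of $(S^X,W)$. With $\Phi(s)=\sqrt{1+s^2}-1$, define for $k\in\mathbf R^{d+1}$

$$\beta_t(k)\triangleq\langle k,b_t\rangle+\int\langle k,v\rangle1_{\{|v|>1\}}\,dF_t,\qquad \ell_t(k)\triangleq\langle k,c_tk\rangle+\int\Phi(\langle k,v\rangle)\,dF_t+|\beta_t(k)|,$$

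where $\ell_t(k)=\infty$ if the integral of $\Phi$ diverges. Finally, set

$$j_t(\varepsilon)\triangleq\inf\{\ell_t(k):1+\varepsilon w+\langle k,v\rangle\ge0\ \ F_t\text{-a.e.}\},$$

$$\rho_h(\varepsilon)\triangleq\mathbb R\Big(\inf_{t\le T}\varepsilon W_t<-1\Big)+\mathbb E_{\mathbb R}\Big[1\wedge\int_0^Tj_t(\varepsilon)\,dA_t\Big].\tag{9}$$

By the measurable projection theorem, $j(\varepsilon)$ is predictable up to a $dA\,d\mathbb R$-null set. The function $\rho_h$ is nondecreasing.

The first term in (9) is the probability that the guaranteed value of $\varepsilon$ hedged units falls below $-X$. The second is the cost of the smallest adjustment of the hedge that prevents a fall of this size in a single jump. The second term vanishes if $S$ is continuous, because $W$ then jumps only upward.

THEOREM 1. *Let Assumptions 1 and 2 hold, fix $h$, and let $\varepsilon\downarrow0$.*

1. *If $a(h)=\infty$, then $\varepsilon^{-2}(u(0)+\varepsilon\langle z,h\rangle-u(\varepsilon h))\to\infty$.*

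2. *If $a(h)<\infty$, then*

$$u(\varepsilon h)=u(0)+\varepsilon\langle z,h\rangle-\tfrac12\varepsilon^2a(h)-\Theta_h(\varepsilon),$$

*where, for a constant $C$,*

$$C^{-1}\rho_h(\varepsilon/C)-o(\varepsilon^2)\le\Theta_h(\varepsilon)\le C\rho_h(C\varepsilon)+o(\varepsilon^2).\tag{10}$$

3. *If $a(h)<\infty$ and $\rho_h(\varepsilon)=o(\varepsilon^2)$, then $(X^{\varepsilon h}_T-X^0_T)/\varepsilon\to Z_T(h)$ in probability.*

The proof requires some notation and two lemmas. In the upper bound we switch to a safe strategy at a stopping time, as is done in [5] and [1]. The safe strategy is here the optimal subhedge, and it need not be square integrable.

Multiplying $X$ by a constant only rescales the argument of $\rho_h$. Multiplying $U$ by a constant only rescales $a$ and $\Theta_h$. We may therefore assume

$$X_T\le\chi/(2c_0),\qquad \eta\le\kappa X_T,\qquad X_0y=1,$$

with a constant $\kappa$. In the rest of this section, $E$ denotes $\mathbb E_{\mathbb R}$.

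For a wealth process $Z'$, write $W'=(Z'+L^q)/X$. These are exactly the processes of the form (8) with an arbitrary initial value and integrand. For $n\ge0$,

$$W'\ge-n\quad\Longleftrightarrow\quad Z'\text{ is acceptable and }W'_T\ge-n.\tag{11}$$

Indeed, the left-hand side gives $Z'\ge-nX-|q|\bar X$. The right-hand side makes $Z'+nX+|q|\bar X$ a nonnegative wealth process, and hence a $\mathcal Q$-supermartingale that dominates the essential supremum in the definition of $L^q$.

Take $Z'$ with $W'=I$. Then $(Z'+\langle q,P\rangle)/X$ is an $\mathbb R$-supermartingale with terminal value $I_T$, so it dominates $I$. This proves $L^q\le\langle q,P\rangle$. If $a(h)<\infty$, then $\sup_t|N_t|\in\mathbf L^2(\mathbb R)$, and therefore

$$W\le N,\qquad \mathbb R\Big(\sup_t\varepsilon W_t>1\Big)=o(\varepsilon^2).\tag{12}$$

Introduce the random convex function

$$\psi(s)\triangleq s-\frac{U(\eta+sX_T)-U(\eta)}{X_TU'(\eta)}.$$

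We have $\psi(0)=\psi'(0)=0$, $\psi''(0)=\alpha$ and $\psi'\le1$. By (5), $\psi''$ is bounded away from zero and infinity on $[-1,1]$. Hence, for $|s|\le1/2$,

$$C^{-1}\Phi(s'-s)\le\psi(s')-\psi(s)-\psi'(s)(s'-s)\le C\Phi(s'-s).\tag{13}$$

The first inequality holds on the whole domain of $\psi$, and the second for $s'\ge-1$.

Call $Z'$ a *competitor* at level $\varepsilon$ if it is acceptable, $Z'_0=\Delta x$ and $\eta+\varepsilon X_TW'_T\ge0$. Its *loss* is

$$J\triangleq u(0)+\varepsilon\langle z,h\rangle-\mathbb E[U(\eta+\varepsilon X_TW'_T)]=E[\psi(\varepsilon W'_T)]+\varepsilon\delta(Z',q).\tag{14}$$

The loss is smallest for $Z'=(X^{\varepsilon h}-X^0)/\varepsilon$.

We shall twice use the following consequence of weak compactness and Mazur's lemma.

($\ast$) If $\varepsilon_n\to0$ and $E[\Phi(\zeta_n)]=O(\varepsilon_n^2)$, then along a subsequence $\zeta_n1_{\{|\zeta_n|\le1\}}/\varepsilon_n$ converges weakly in $\mathbf L^2(\mathbb R)$ to some $\mu$, and forward convex combinations of $\zeta_n/\varepsilon_n$ converge to $\mu$ in $\mathbf L^1(\mathbb R)$.

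This holds because $\Phi(s)$ is comparable with $s^2\wedge|s|$.

When $a(h)<\infty$, write $\xi=W_T=N_T$ and associate with a competitor the *correction*

$$K\triangleq\varepsilon(W'-W)=\varepsilon(Z'-Z(h))/X.$$

By Lemma 1, $K$ is an $\mathbb R$-supermartingale with $K_0=0$ and $-E[K_T]=\varepsilon\delta(Z',q)$. The function $\Psi(s)=\Phi(s)-s$ is convex, decreasing and bounded below by $-1$. We measure the correction by

$$\Sigma\triangleq E[\Psi(K_T)]=E[\Phi(K_T)]+\varepsilon\delta(Z',q).$$

LEMMA 4. *Let $a(h)<\infty$ and choose a competitor for each $\varepsilon$. Then*

$$J\ge\tfrac12\varepsilon^2a(h)+C^{-1}\Sigma-o(\varepsilon^2).$$

*If in addition $\varepsilon W'_T\ge-1$, then $J\le\frac12\varepsilon^2a(h)+C\Sigma+o(\varepsilon^2)$.*

PROOF. For fixed $\lambda>0$ we have $E[|\xi|1_{\{\varepsilon|\xi|>\lambda\}}]=o(\varepsilon)$. This remains true if $\lambda=\lambda(\varepsilon)$ tends to zero slowly enough. Put $\xi_\varepsilon=\xi1_{\{\varepsilon|\xi|\le\lambda(\varepsilon)\}}$. Then $\psi'(\varepsilon\xi_\varepsilon)\to0$ uniformly, and dominated convergence gives

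$$E[\psi(\varepsilon\xi_\varepsilon)]=\tfrac12\varepsilon^2a(h)+o(\varepsilon^2),\qquad \psi'(\varepsilon\xi_\varepsilon)/\varepsilon\to\alpha\xi\ \text{ in }\mathbf L^2(\mathbb R).$$

Apply (13) with $s=\varepsilon\xi_\varepsilon$ and $s'=\varepsilon\xi+K_T$. As $\Phi$ is Lipschitz, replacing $s'-s$ by $K_T$ changes the expectations by $o(\varepsilon^2)$. Both assertions therefore follow from

$$E[\psi'(\varepsilon\xi_\varepsilon)K_T]=o(\varepsilon^2+\Sigma).\tag{15}$$

Let $K^\circ=K_T1_{\{|K_T|\le1\}}$. Since $E[(K^\circ)^2]+E|K_T-K^\circ|\le C\Sigma$, the left-hand side of (15) equals $\varepsilon E[\alpha\xi K^\circ]+o(\varepsilon^2+\Sigma)$. Along a sequence on which $\Sigma/\varepsilon^2\to\infty$, the first term is $O(\varepsilon\sqrt\Sigma)=o(\Sigma)$.

Along a sequence on which $\Sigma=O(\varepsilon^2)$, apply ($\ast$) to $K_T$. The defects are $O(\varepsilon)$. By Lemma 2, $X_T(\xi+\mu)=Z_T+\langle q,f\rangle$ for a hedge $Z$. Thus $\mu=M_T$ with $M\in\mathcal M^2$, and (7) gives $E[\alpha\xi K^\circ]=o(\varepsilon)$ along a subsequence. This proves (15). $\square$

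For a predictable $k$, put $\Lambda=\int\ell(k)\,dA$. By [8, III.6.30 and II.2.29], the integral $\int k\,dS^X$ exists and is a special semimartingale if and only if $\Lambda_T<\infty$ almost surely. Its drift is then $\int\beta(k)\,dA$.

LEMMA 5. *Let $\Lambda_T<\infty$, $K=\int k\,dS^X$ and $\sigma=\inf\{t:|K_t|>1\}$.*

1. *Both $E[\Psi(K_T)]$ and $\mathbb R(\sigma\le T)$ are at most $CE[\Lambda_T]$.*
2. *If $K$ is an $\mathbb R$-supermartingale, then $E[\Lambda_{\sigma\wedge T}]+\mathbb R(\sigma\le T)\le CE[\Psi(K_T)]$.*

PROOF. For $\varphi=\Phi$ or $\Psi$, Itô's formula shows that $\varphi(K)$ has the drift rate

$$\varphi'(K_-)\beta(k)+\tfrac12\Phi''(K_-)\langle k,ck\rangle+\int\big(\Phi(K_-+\langle k,v\rangle)-\Phi(K_-)-\Phi'(K_-)\langle k,v\rangle\big)\,dF.$$

This is at most $C\ell(k)$. Localization and Fatou's lemma give $E[\varphi(K_\tau)]\le CE[\Lambda_T]$ for every stopping time $\tau\le T$. Item 1 follows, because $|K_\sigma|\ge1$ on $\{\sigma\le T\}$.

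In item 2, we have $\beta(k)\le0$, and $|K_-|\le1$ up to time $\sigma$. On this interval the drift rate of $\Psi(K)$ is at least $\ell(k)/C$. Since $\Psi(K)$ is a submartingale, localization gives $E[\Lambda_{\sigma\wedge T}]\le CE[\Psi(K_T)]$. Finally, $E[\Phi(K_{\sigma\wedge T})]\le E[\Psi(K_{\sigma\wedge T})]\le E[\Psi(K_T)]$. $\square$

PROOF OF THEOREM 1. *Item 1.* Suppose that the minimal loss is $O(\varepsilon^2)$ along a sequence. By (13) and (14), $E[\Phi(\varepsilon W'_T)]=O(\varepsilon^2)$ and the defects tend to zero. Then ($\ast$) and Lemma 2 produce a hedge with a finite error.

*The lower bound and item 3.* Take the optimal competitor and write $K=\int k\,dS^X$. By Lemma 4,

$$\Sigma\le C\Theta_h(\varepsilon)+o(\varepsilon^2).\tag{16}$$

By (11), $\varepsilon W+K\ge-\kappa$. Let $\sigma'=\inf\{t:\varepsilon W_t>1\}$ and $\lambda=\kappa+2$. On the predictable interval $(0,\sigma\wedge\sigma'\wedge T]$ the left limits of $\varepsilon W+K$ are at most $2$, so its jumps are at least $-\lambda$. Hence $k/\lambda$ satisfies the constraint in the definition of $j(\varepsilon/\lambda)$, and $j(\varepsilon/\lambda)\le\ell(k)$ almost everywhere on this interval. Moreover, $\varepsilon W\ge-\kappa-1$ on $\{\sigma=\infty\}$. By Lemma 5 and (12),

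$$\rho_h(\varepsilon/\lambda)\le E[\Lambda_{\sigma\wedge T}]+2\mathbb R(\sigma\le T)+\mathbb R(\sigma'\le T)\le C\Sigma+o(\varepsilon^2).$$

With (16), this is the lower bound. Once the upper bound is known, the hypothesis of item 3 and (16) give $E[\Phi(K_T)]=o(\varepsilon^2)$. Thus $K_T/\varepsilon\to0$ in probability, which is item 3.

*The upper bound.* The process $W_0+I$ corresponds to a feasible pair, so $-\int H\,dS^X$ is an $\mathbb R$-supermartingale. Hence $k=-3\varepsilon H$ has $\Lambda_T<\infty$. It satisfies the constraint for $j(3\varepsilon)$, since $I$ is increasing. Therefore $\int_0^Tj(3\varepsilon)\,dA<\infty$.

By measurable selection, choose a predictable $k$ that satisfies this constraint and $\ell(k)\le j(3\varepsilon)+\varepsilon^3$ almost everywhere. Put

$$\Lambda=\int\ell(k)\,dA,\qquad\widehat K=\int k1_{\{\Lambda\le1\}}\,dS^X,\qquad \tau=\inf\{t:3\varepsilon W_t<-1\text{ or }|\widehat K_t|>1\}.$$

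With the predictable interval $\Gamma=\{\Lambda\le1\}\cap[0,\tau]$, define

$$W'\triangleq W_0+\int1_\Gamma\Big(H+\frac k{3\varepsilon}\Big)dS^X+I.$$

Let $\varepsilon$ be small. On $\Gamma$ we have $3\varepsilon W'=3\varepsilon W+\widehat K$, with left limits at least $-2$ and jumps at least $-1$. After $\Gamma$ the process $W'$ increases. Thus $\varepsilon W'\ge-1$, and by (11) it comes from a competitor.

Write $\bar\rho=\rho_h(3\varepsilon)+\varepsilon^3$ and $\Omega'=\{\Lambda_T\le1,\ \tau=\infty\}$. Since $\int_0^T1_{\{\Lambda\le1\}}\,d\Lambda\le1\wedge\Lambda_T$, Lemma 5 gives

$$\mathbb R(\Omega\setminus\Omega')\le C\bar\rho,\qquad E[\Psi(\widehat K_T/3)]\le C\bar\rho.$$

On $\Omega'$ the correction is $K_T=\widehat K_T/3$. Elsewhere $K_T\ge-1-\varepsilon|\xi|$, so $\Psi(K_T)\le2+2\varepsilon|\xi|$. As $\Psi\ge-1$,

$$\Sigma\le E[\Psi(\widehat K_T/3)]+5\,\mathbb R(\Omega\setminus\Omega')+2E[\varepsilon|\xi|1_{\{\varepsilon|\xi|>1\}}]\le C\rho_h(3\varepsilon)+o(\varepsilon^2).\tag{17}$$

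Lemma 4 completes the proof. $\square$

**4. Exact conditions for the sensitivity formulas.** Let $h^0,\dots,h^m$ be the standard basis of $\mathbf R^{m+1}$, with $h^0$ the direction of liquid wealth. We always have $a(h^0)<\infty$, because $X/X_0$ is a hedge. If $a$ is finite everywhere, write $a(h)=-\langle h,Gh\rangle$ with $G$ symmetric. The formulas of [12, Theorem 3] are

$$p'_i=\frac{G_{i0}-p_iG_{00}}y,\qquad D_{ij}=\frac{G_{ij}-p_iG_{0j}}y,\qquad1\le i,j\le m.\tag{18}$$

THEOREM 2. *Let Assumptions 1 and 2 hold.*

1. *We have $p_h=p+O(|h|)$ if and only if $a$ is finite and $\rho_{\pm h^i}(\varepsilon)=O(\varepsilon^2)$ for $1\le i\le m$.*

2. *If $a$ is finite, the following are equivalent:*

   (a) *$\rho_{\pm h^i}(\varepsilon)=o(\varepsilon^2)$ for $0\le i\le m$;*

   (b) *$u(h)=u(0)+\langle z,h\rangle+\frac12\langle h,Gh\rangle+o(|h|^2)$;*

   (c) *the expansion in* (b) *holds for $q=0$, and* (1) *holds with the coefficients* (18).

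PROOF. We first recover $u$ from the prices. For small $h$ and $t\in[0,1]$, define $g(t)$ by $u(g(t),tq)=u(h)$. Since $u$ is Lipschitz near $0$ and $y_h$ is bounded away from zero, $g$ is well defined, Lipschitz and of order $|h|$. If $p_t$ is a price at $(g(t),tq)$, the supergradient inequality shows that $-\langle p_t,q\rangle$ is a subgradient of $g$ at $t$. Hence

$$u(h)=u(g(0),0),\qquad g(t)=\Delta x+\int_t^1\langle p_s,q\rangle\,ds.\tag{19}$$

*Item 1.* Investing $\Delta x$ in $X$ and using (5) gives $u(\Delta x,0)=u(0)+y\Delta x+O(\Delta x^2)$. So if $p_h=p+O(|h|)$, then (19) yields $u(h)=u(0)+\langle z,h\rangle+O(|h|^2)$. The converse follows from Lemma 3. By concavity, it suffices to have this last estimate along the directions $\pm h^i$, $1\le i\le m$, where Theorem 1 applies.

*Item 2.* The lower bound in (10) shows that (b) implies (a). Assume (a), and let $h$ be a convex combination of the vectors $\pm h^i$. Take the same combination of the competitors constructed for (17). It satisfies $\varepsilon W'_T\ge-1$. As $Z(h)$ is linear and $\Psi$ is convex, it has $\Sigma=o(\varepsilon^2)$. Lemma 4 gives $\Theta_h(\varepsilon)=o(\varepsilon^2)$, and Lemma 3 gives (b).

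By Lemma 3, (b) implies $z_h=z+Gh+o(|h|)$, and hence (c). Conversely, (1) and (19) give

$$g(0)=\Delta x+\langle p,q\rangle+\langle p',q\rangle\big(\Delta x+\tfrac12\langle p,q\rangle\big)+\tfrac12\langle q,Dq\rangle+o(|h|^2).$$

Substituting this and (18) into $u(h)=u(0)+yg(0)+\frac12G_{00}g(0)^2+o(|h|^2)$, we obtain (b). $\square$

For continuous stock prices the hedge drops out of the criterion. If $q^i$ is the $i$th unit vector of $\mathbf R^m$, then $-L^{-q^i}-L^{q^i}$ is the difference between the superhedging and subhedging prices of $f_i$. Put

$$B\triangleq\max_{1\le i\le m}\ \sup_{t\le T}\frac{-L^{-q^i}_t-L^{q^i}_t}{X_t}.$$

COROLLARY 1. *Let Assumptions 1 and 2 hold and let $S$ be continuous. Then $p_h=p+O(|h|)$ if and only if $a$ is finite and $\mathbb R(B>n)=O(n^{-2})$. If $a$ is finite, then* (1) *holds with the coefficients* (18) *if and only if $\mathbb R(B>n)=o(n^{-2})$.*

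PROOF. Only the first term of (9) is present. For $\pm h^0$ we have $W=N$, so $\rho_{\pm h^0}(\varepsilon)=o(\varepsilon^2)$ and (b) holds for $q=0$. For $i\ge1$, let $W^\pm$ be the processes (8) for $\pm h^i$. The ratio in the definition of $B$ equals $-W^+-W^-$. By (12), each of $W^\pm$ is bounded above by a square integrable random variable. The tail conditions on $B$ are therefore equivalent to the conditions on $\rho_{\pm h^i}$ in Theorem 2. $\square$

**5. Qualitative properties and risk-tolerance wealth processes.** We now drop Assumption 2. Extending the definition in [12] to an arbitrary endowment $e$, we call $R$ the *risk-tolerance wealth process* if it is maximal and $R_T=\chi$. It exists exactly when $\chi$ is replicable. We shall refer to the condition

$$u(\Delta x,0)=u(0)+y\Delta x+O(\Delta x^2).\tag{20}$$

By (5), it holds under Assumption 2. In particular, it holds in every model when $e=0$ and (A) is satisfied.

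THEOREM 3. *Let Assumption 1 hold.*

1. *Suppose that $R$ exists. For any family $f$ for which $D$ exists, the full expansion* (1) *holds with $p'=0$. The matrix $D$ is symmetric and negative semidefinite, and $Dq=0$ if and only if $\langle q,f\rangle$ is replicable. Moreover, $p'$ exists and vanishes for every family with $f/\chi$ bounded.*

2. *Suppose that $R$ does not exist. Then there is a bounded random variable $\nu$ such that, for $f=(\chi,\chi\nu)$, the vector $p'$ either does not exist or is nonzero. If* (20) *fails, $p'$ does not exist. If* (20) *holds, then $D$ exists and*

$$D_{11}=D_{21}=0,\qquad D_{12}\ne0.$$

COROLLARY 2. *Under Assumption 1, $R$ exists if and only if $p'=0$ for every family with $f/\chi$ bounded. If* (20) *holds, each of the following is also equivalent to the existence of $R$:*

1. *$D$ is symmetric whenever it exists;*
2. *$D$ is negative semidefinite whenever it exists;*
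3. *$D$ has full rank whenever it exists and no nonzero combination of the claims is replicable.*

The claim $\chi$ is already used as a test in [12, Theorem 9], and the construction of $\nu$ plays the role of [12, Theorem B.1]. The proof in [12] relies on the formulas (18), which are not available here. We replace them by the following linearization.

LEMMA 6. *Let $h\to0$, $z_h\in\partial u(h)$ and $\omega=\langle z-z_h,h\rangle$. Then*

$$\delta(X^h-X^0,q)\le\omega,\qquad\mathbb E[U'(\eta)|\eta_h-\eta|]=O(\sqrt\omega).\tag{21}$$

*Suppose that $\nu$ is bounded and $\chi\nu=Z_T+\langle q',f\rangle$, with $Z$ and $-Z$ acceptable. Then $h'=(Z_0,q')$ satisfies $\langle z,h'\rangle=\mathbb E[U'(\eta)\chi\nu]$ and*

$$\langle z_h-z,h'\rangle=-\mathbb E[U'(\eta)\nu(\eta_h-\eta)]+o(\sqrt\omega).\tag{22}$$

PROOF. Note that $\omega\to0$. By (3) and the concavity of $U$, the three numbers

$$\delta(X^h-X^0,q),\qquad \mathbb E[U'(\eta_h)(\eta_h-\eta)]-\langle z_h,h\rangle,\qquad\mathbb E[(U'(\eta)-U'(\eta_h))(\eta_h-\eta)]$$

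are nonnegative. Their sum is $\omega$, so each is at most $\omega$.

For a small fixed $\lambda>0$, the random variables $\eta\pm\lambda\chi\nu$ are attainable from $\pm\lambda h'$. Then (3) and the bound on the second number give

$$\big|\mathbb E[U'(\eta_h)\chi\nu]-\langle z_h,h'\rangle\big|\le\omega/\lambda.\tag{23}$$

At $h=0$ this is the asserted formula for $\langle z,h'\rangle$.

Define $\theta$ and $\gamma$ as in (4) with $\eta'=\eta_h$, and let $d\pi=\chi U'(\eta)\,d\mathbb P$. This measure is finite, and the third number is $\int\theta\gamma\,d\pi$. For $0<s\le1/2$, let $\kappa_s$ be the largest deviation from $1$ of the integrand of (4) on $[-s,s]$. It is bounded and tends to zero almost surely as $s\to0$.

On $\{|\gamma|\le s\}$ we have $\gamma^2\le c_0\theta\gamma$ and $|\theta-\gamma|\le\kappa_s|\gamma|$. On $\{|\gamma|>s\}$ we have $|\theta|\ge s/c_0$, so $|\theta|+|\gamma|\le2c_0\theta\gamma/s$. Hence $\int|\theta|\,d\pi=O(\sqrt\omega)$, which completes (21), and

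$$\int|\theta-\gamma|\,d\pi\le\|\kappa_s\|_{\mathbf L^2(\pi)}\sqrt{c_0\omega}+2c_0\omega/s.$$

As $s$ is arbitrary, this integral is $o(\sqrt\omega)$. By (23), $\langle z_h-z,h'\rangle=-\int\gamma\nu\,d\pi+O(\omega)$, and (22) follows. $\square$

We record a consequence of concavity. The function $u(0)+\langle z,h\rangle-u(h)$ is convex and lies between $0$ and $\omega$. So if $\omega=O(|h|^2)$ both for $q=0$ and for $\Delta x=0$, then by Lemma 3

$$u(h)=u(0)+\langle z,h\rangle+O(|h|^2)\quad\text{and}\quad\omega=O(|h|^2)\quad\text{for all }h\to0.\tag{24}$$

PROOF OF THEOREM 3. *Item 1.* Apply Lemma 6 with $Z=R$, $q'=0$ and $\nu=1$. Since $\mathbb E[U'(\eta)(\eta_h-\eta)]=\langle z,h\rangle+O(\omega)$, we obtain

$$R_0(y_h-y)=-\langle z,h\rangle+o(\sqrt\omega).\tag{25}$$

For $q=0$ this gives $\omega\le C|h|(|h|+\sqrt\omega)$, that is, $\omega=O(|h|^2)$. For $\Delta x=0$ we have $|r_h-r|\le C(|h|+\sqrt\omega)$. This follows from $r_h=y_hp_h$ and (25) if $D$ exists, and from (21) and (22) if $f/\chi$ is bounded. Again $\omega=O(|h|^2)$.

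In both cases (24) holds, and (25) becomes

$$y_h=y\Big(1-\frac{\Delta x+\langle p,q\rangle}{R_0}\Big)+o(|h|).\tag{26}$$

By item 2 of Lemma 3, $r_h=r(1-\Delta x/R_0)+o(\Delta x)$ for $q=0$. Thus $p'=0$.

Suppose now that $D$ exists. For $\Delta x=0$,

$$r_h=y_hp_h=r+y(D-pp^{\mathsf T}/R_0)q+o(|q|).$$

Item 1 of Lemma 3, applied to $u(0,\cdot)$ minus its affine part, shows that $D$ is symmetric. Integrating first in $q$ and then, by (26), in $\Delta x$, we find

$$u(h)=u(0)+\langle z,h\rangle-\frac y{2R_0}\big(\Delta x+\langle p,q\rangle\big)^2+\frac y2\langle q,Dq\rangle+o(|h|^2).\tag{27}$$

Lemma 3 now gives (1) with $p'=0$. Taking $\Delta x=-\langle p,q\rangle$ and using concavity, we see that $D$ is negative semidefinite.

If $\langle q,f\rangle$ is replicated by $Z$, then $u$ is constant along the line through $(-Z_0,q)$. By (27), $Z_0=\langle p,q\rangle$ and $\langle q,Dq\rangle=0$, so $Dq=0$.

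Conversely, let $Dq=0$ and $h=\varepsilon(-\langle p,q\rangle,q)$. Then $\omega=o(\varepsilon^2)$. By (21), the feasible pairs $((X^h-X^0)/\varepsilon,q)$ satisfy the hypotheses of Lemma 2 with $\widetilde Z^n=0$ and $\zeta=0$. Hence $\langle q,P\rangle$ is a wealth process. Its absolute value is dominated by a maximal process, so it replicates $\langle q,f\rangle$.

*Item 2.* The feasibility and the defect of a pair $(Z,0)$ do not involve $f$. Keep $y$ fixed, and on $\mathbf L^1(U'(\eta)\,d\mathbb P)$ define

$$\|\zeta\|_*\triangleq\inf\big\{\mathbb E[U'(\eta)|\zeta-Z_T+\widetilde Z_T|]+\delta(Z,0)+\delta(\widetilde Z,0)\big\},$$

where $(Z,0)$ and $(\widetilde Z,0)$ range over feasible pairs. This is a seminorm dominated by the norm.

If $\|\chi\|_*=0$, Lemma 2 shows that $\mathbb E[Y_T\chi|\mathcal F_t]/Y_t$ is a wealth process. It is nonnegative, and it is maximal because its product with $Y$ is a martingale. It would thus be $R$. So $\|\chi\|_*>0$, and the Hahn–Banach theorem gives $\nu$ with $|\nu|\le1$ such that

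$$\mathbb E[U'(\eta)\chi\nu]\ne0,\qquad|\mathbb E[U'(\eta)\nu Z_T]|\le\delta(Z,0)\quad\text{for feasible }(Z,0).\tag{28}$$

Take $f=(\chi,\chi\nu)$ and extend $y$ to a supergradient $z=(y,r)$. By Lemma 6, $r=\mathbb E[U'(\eta)f]$, so $r_1>0$ and $r_2\ne0$. As $f/\eta$ is bounded, the pair $(X^h-X^0,0)$ is feasible. Its defect equals that of $(X^h-X^0,q)$ and is at most $\omega$. Put $s=\mathbb E[U'(\eta)\chi\nu^2]$. Then (22) and (28) give

$$\begin{aligned}r_{h,1}&=r_1-y\Delta x-r_1q_1-r_2q_2+o(\sqrt\omega),\\ r_{h,2}&=r_2-r_2q_1-sq_2+o(\sqrt\omega).\end{aligned}\tag{29}$$

Suppose that $p'$ exists, and let $q=0$. Then $y_h=r_{h,1}/p_{h,1}=y+O(\Delta x)+o(\sqrt\omega)$. Hence $\omega=O(\Delta x^2)$ and (20) holds. By (29),

$$\frac{r_{h,1}}{r_1}-\frac{r_{h,2}}{r_2}=-\frac y{r_1}\Delta x+o(\Delta x).$$

If $p'$ were zero, the left-hand side would be $o(\Delta x)$. So $p'\ne0$.

Suppose that (20) holds. For $q=0$, Lemma 3 gives $\omega=O(|h|^2)$. For $\Delta x=0$, the same follows from (29). Thus (24) holds and the errors in (29) are $o(|h|)$. By item 2 of Lemma 3, $y_h=y(1-q_1)+o(|q|)$ for $\Delta x=0$. Dividing (29) by $y_h$, we conclude that $D$ exists and

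$$D=-\frac1y\begin{pmatrix}0&r_2\\0&s\end{pmatrix}.\qquad\square$$

PROOF OF COROLLARY 2. If $R$ exists, item 1 of the theorem gives all the properties. Otherwise item 2 disproves $p'=0$ and, under (20), provides a matrix that is neither symmetric nor negative semidefinite. Setting $q_2=0$ shows that the single nonreplicable claim $\chi$ has $D=0$. $\square$

REMARK 2. For a power utility, $\chi$ is proportional to $X^0_T+e$. Hence $R$ exists if and only if $e$ is replicable. For such an agent, the local independence of prices from wealth, which holds at $e=0$ in every model, is lost at every nonreplicable position.

**6. Examples.** In both examples $e=0$, $U$ satisfies (A) and $S$ is a martingale under $\mathbb P$. Then $\eta=x$, the process $R$ exists and is constant, and we may take $X=1$ and $\mathbb R=\mathbb P$.

EXAMPLE 1. Let $S$ be a driftless geometric Brownian motion with augmented filtration $(\mathcal G_t)$. Let $\vartheta$ be an independent standard normal variable revealed at maturity: $\mathcal F_t=\mathcal G_t$ for $t<T$, and $\mathcal F_T=\mathcal G_T\vee\sigma(\vartheta)$. Let $\zeta>0$ be a function of $S_T$ with $s^2\mathbb P(\zeta>s)\to\kappa\in[0,\infty)$ as $s\to\infty$, and put

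$$f=\zeta\,\operatorname{sgn}(\vartheta)\,1_{\{|\vartheta|>\zeta\}}.$$

This claim has Gaussian tails and satisfies the condition of Remark 1. Its price is $p=0$ and its optimal hedge is zero. We show that $D$ exists and

$$D=\frac{U''(x)}{U'(x)}\mathbb E[f^2]-2\kappa\int_x^\infty\Big(1-\frac{U'(s)}{U'(x)}\Big)\frac{ds}{s^2}.\tag{30}$$

The first term is the value given by (18).

The terminal value $X'_T$ of any strategy allowed in (2) for $h=(0,q)$ is $\mathcal G_T$-measurable, with $X'_T\ge|q|\zeta$ and $\mathbb E[X'_T]\le x$. Conversely, every such random variable with mean $x$ can be replicated. Let $\phi(s)=U(x)+U'(x)s-U(x+s)$. Then

$$U(x)-u(0,q)=\min\big\{\mathbb E[\phi(X'_T-x+qf)]+U'(x)(x-\mathbb E[X'_T])\big\}.\tag{31}$$

Define

$$\iota(q)\triangleq\mathbb E[\phi((|q|\zeta-x)^+)]=\int_x^\infty(U'(x)-U'(s))\,\mathbb P(|q|\zeta>s)\,ds.$$

By dominated convergence, $\iota(q)/q^2\to\kappa\int_x^\infty(U'(x)-U'(s))s^{-2}\,ds$.

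For a lower bound, fix $n$ and condition on $\mathcal G_T$. On $\{\zeta>n\}$, Jensen's inequality bounds the conditional expectation of $\phi(X'_T-x+qf)$ from below by $\phi((|q|\zeta-x)^+)$. On $\{\zeta\le n\}$, the function $b\mapsto\mathbb E[\phi(b+qf)|\mathcal G_T]$ is minimized at some $|b|\le n|q|$, where Taylor's formula applies uniformly. So (31) is at least

$$\iota(q)+\tfrac12|U''(x)|q^2\,\mathbb E[f^21_{\{\zeta\le n\}}]-o(q^2).$$

For an upper bound, fix $\lambda>1$, let $g=(\lambda|q|\zeta-x)^+$ and take $X'_T=x+g-\mathbb E[g]$. We have $\mathbb E[g]=O(q^2)$ and $X'_T+qf\ge x(1-1/\lambda)-\mathbb E[g]$. The wealth thus stays in a region where $U''$ is bounded. Expand $\phi$ around $g$. The linear term has nonpositive mean, so (31) is at most

$$\iota(\lambda q)+\tfrac12|U''(x)|q^2\,\mathbb E[f^2]+o(q^2).$$

Letting $n\to\infty$ and $\lambda\downarrow1$, we obtain $u(0,q)=U(x)+\frac12U'(x)Dq^2+o(q^2)$ with $D$ as in (30). Lemma 3 gives $p_h=Dq+o(q)$ for $\Delta x=0$, and Theorem 3 gives the full expansion (1).

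If $\kappa=0$ and $\mathbb E[\zeta^2]=\infty$, then (18) is correct although (C) fails, since every wealth process dominating $|f|$ dominates $\zeta$.

If $\kappa>0$, then (18) is wrong. For logarithmic utility, $D=-(\mathbb E[f^2]+\kappa)/x$. Moreover, two utility functions that agree near $x$ can give different values in (30). Hence no formula for $D$ that is valid for all claims can involve $U$ only through its derivatives at the optimal wealth.

EXAMPLE 2. The second term of (9) cannot be omitted. Consider a one-period model with $S_T-S_0=\zeta-1$, where $\zeta$ is standard exponential, and let $f=\zeta\wedge1$. The buyer's optimal hedge is a short position of $b=\operatorname{Cov}(f,\zeta)>0$ shares.

The process $W$ has exponential tails, so the first term of $\rho_{h^1}$ is $o(\varepsilon^2)$. The constraint in $j(\varepsilon)$, however, forces a correction of at least $\varepsilon b$ shares, and this amount suffices for small $\varepsilon$. So $\rho_{h^1}(\varepsilon)$ is of exact order $\varepsilon^2$. For the seller, $W$ is bounded below and $\rho_{-h^1}(\varepsilon)=0$ for small $\varepsilon$.

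By Theorem 1, the quadratic hedging formula is exact for the seller and wrong for the buyer. By (27), $D$ does not exist. The hypothesis that $D$ exists therefore cannot be removed from item 1 of Theorem 3.
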